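\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cJ}{\mathcal J}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}

\begin{document}

\title[Minimum generating sets of black-box groups]{The minimum generating set problem for black-box groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an arbitrary finite black-box group whose elements are encoded by strings of length $n$. We prove that a generating set of $G$ of smallest size can be found in randomised time polynomial in $n$, provided that membership in subgroups can be tested. No chief series, element orders, integer factorisations or discrete logarithms are needed. So, however a finite group is represented, minimum generation is no harder than membership. In particular, the problem for matrix groups over finite fields of odd characteristic can be solved in polynomial time with the usual number theory oracles, and hence in quantum polynomial time.
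\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $d(G)$ be the least number of elements that generate it. The minimum generating set problem asks for a generating set of this size. Lucchini and Thakkar \cite{LT} measure its difficulty by counting generating tests, that is, checks of whether a given set generates a given group. They prove that $|G|^{13/5}$ tests suffice once a chief series is known, which solves the problem in polynomial time for multiplication tables. Usually, however, a group is given by generators. Its order can then be exponential in the size of the input, and no chief series is supplied. This leaves the following question.

\begin{question}\label{q}
Can a minimum generating set be found with a number of tests polynomial in $\log|G|$, when nothing is known about the structure of $G$?
\end{question}

The natural setting is that of \emph{black-box groups} \cite{BSz}. The elements of $G$ are encoded, not necessarily uniquely, by binary strings of length $n$. We are given generators, and we can multiply, invert and recognise the identity. A \emph{membership test} decides whether $x\in\langle Y\rangle$, for given $x\in G$ and $Y\subseteq G$. This is the same as testing whether $Y$ generates $\langle Y,x\rangle$. Some such test is necessary: without it, one cannot even distinguish $C_p$ from $C_p\times C_p$ in polynomial time \cite{BSz}.

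Several cases have been studied. Menegazzo \cite{Me} asked for an algorithm for permutation groups and for linear groups; see also \cite{DT}. Holt and Tracey \cite{HT} randomised the method of \cite{LT} and obtained expected polynomial time for permutation groups. Das, Kumar, Samant and Thakkar \cite{DKST} gave polynomial-time quantum algorithms for black-box groups whose non-abelian composition factors have bounded order. For general black-box groups they showed that the decision problem lies in $\mathrm{NP}\cap\mathrm{coAM}$. The algorithms of \cite{LT,HT,DKST} all start from a chief series and use the following result of Gasch\"utz \cite{Ga}.

\begin{lemma}\label{gaz}
Let $N\trianglelefteq G$ and $d\geq d(G)$, and suppose that $g_1,\dots,g_d$ generate $G$ modulo $N$. The proportion $P_{G,N}(d)$ of tuples $(u_1,\dots,u_d)\in N^d$ with $G=\langle g_1u_1,\dots,g_du_d\rangle$ is positive and does not depend on the $g_i$.
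\end{lemma}

In general we cannot expect to compute a chief series. For $\mathbb Z/m\mathbb Z$, where membership is easy, doing so amounts to factoring $m$. A second obstacle is the $p$-core problem \cite{BB,BSh}: find a nontrivial element of $O_p(G)$ when $G/O_p(G)$ is simple of Lie type in characteristic $p$. It is solved for odd $p$ \cite{PW,Ya}, but we know of no published polynomial-time solution for $p=2$.

We show that these obstacles never matter. Either $P_{G,N}(d)\geq 1/(2n)$, so that random lifting works across the whole of $N$, or the reason why it fails enables us to find a normal subgroup of $G$ strictly between $1$ and $N$ (Propositions \ref{abelian} and \ref{split}). This answers Question \ref{q}.

\begin{thm}\label{main}
There is a randomised algorithm which, given a black-box group $G$ with encoding length $n$ and access to membership tests, runs in polynomial time and returns a generating set of $G$. With probability at least $1-2^{-n}$, this set has size $d(G)$.
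\end{thm}

For permutation groups this gives the polynomial bound of \cite{HT}. In Section \ref{matrix} we deduce an answer to Menegazzo's question for linear groups over finite fields of odd characteristic, and we extend the quantum algorithms of \cite{DKST}.

The proof uses the theory of crowns and the classification of the finite simple groups. Some techniques come from earlier work. Finding normal subgroups by taking powers, and treating a group as if it were its simple quotient, go back to \cite{BB,BBS}. Fixed vectors are used to detect $p$-cores in \cite{BSh}, and elements of small support are used to build subgroups in \cite{KS}. The main new ingredients are the dichotomy above and two results on modules in characteristic $2$ (Propositions \ref{smallrank} and \ref{largerank}). We do not try to optimise the degree of the polynomial.

\section{Black-box groups and simple groups}

From now on $|G|\leq 2^n$, where $n$ exceeds a suitable absolute constant, and we put
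$$B=n^6.$$
All implied constants are absolute. An event happens \emph{frequently} if its probability is at least $n^{-O(1)}$.

With membership tests we can compare subgroups, discard redundant generators, and compute normal closures and derived subgroups in polynomial time. We can also work in a quotient $G/M$, by adding generators of $M$ to each test. By \cite{Ba} we can sample from any given subgroup with exponentially small error. We treat such samples as uniform.

Let $S$ be a non-abelian simple group. We call $S$ \emph{large} if it is of Lie type over a field of order $Q>B$, and \emph{small} otherwise. Here $Q$ is the usual parameter, as in $\mathrm{PSU}_m(Q)$ or $\mathrm{Sz}(Q)$. By the rank we mean that of the algebraic group. Let $\nu(S)$ be the least index of a proper subgroup of $S$.

Recall that $|\out(S)|\leq\log_2|S|$ \cite{Ko}, and that $\nu(S)\leq k$ if $S$ is a section of $\sym(k)$. If $S$ is large, then $\nu(S)>B$, and $S$ has nontrivial projective representations of degree at most $n$ only in its own characteristic \cite[\S\S5.2--5.3]{KL}.

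We need the following known results. The algorithms in them use only products, inverses and identity tests.

\begin{thm}\label{known}
Consider groups of order at most $2^n$.
\begin{enumerate}[(i)]
\item Let $S$ be a small simple group or $\SL_2(2^e)$. There is a polynomial-time algorithm which, given generators of a black-box group isomorphic to $S$ and an element $x$, returns with probability at least $1/2$ a straight-line program for $x$ in these generators.
\item Let $p\leq B$ be an odd prime. Suppose that a black-box group $H$ embeds in $\GL_{n+1}(p)$ and that $H/O_p(H)$ is simple of Lie type in characteristic $p$. There is a polynomial-time algorithm which decides whether $O_p(H)=1$, with error probability at most $1/3$.
\item Let $r$ be a prime. A random element of a non-abelian simple group $S$ frequently has order prime to $r$. If $S$ is of Lie type in characteristic different from $r$, and $r$ divides $|S|$, then it also frequently has order divisible by $r$.
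\end{enumerate}
\end{thm}

For (i), see \cite{BLNPS} for alternating groups, \cite{KS} for classical groups over small fields, and \cite{KK} for $\SL_2(2^e)$. The remaining small groups have order $B^{O(1)}$ and can be listed. Part (ii) is due to Parker and Wilson \cite{PW}. The two assertions in (iii) are proved in \cite{BPS} and \cite{IKS}.

We will run these algorithms on groups that need not satisfy their hypotheses, stopping them at their time bounds. The \emph{transcript} of a run is the list of elements submitted to identity tests. We always run the algorithm in (i) on a random element $x$, and add $xw^{-1}$ to the transcript, where $w$ is the value of the program returned.

\begin{lemma}\label{simulate}
Let $K\trianglelefteq T\leq G$. In each of the following cases, the transcript contains a nontrivial element of $K$ with probability at least $1/4$.
\begin{enumerate}[(i)]
\item We run the algorithm of Theorem \ref{known}(i) for $S$ on a subgroup $Y\leq T$ with $YK/K\cong S$ and $Y\cap K\neq1$.
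\item We run the algorithm of Theorem \ref{known}(ii) on $T$, where $T/K$ is simple, and there is $K_0\trianglelefteq T$ with $K_0<K$ such that both $T/K_0$ and $T/K$ satisfy its hypotheses.
\end{enumerate}
\end{lemma}

\begin{proof}
Until a nontrivial element of $K$ is tested, the run agrees with the run modulo $K$, or modulo $K_0$, that uses the same random bits.

In (i), the run modulo $K$ succeeds with probability at least $1/2$, and its output depends on $x$ only through $xK$. Conditional on success, $xw^{-1}$ is therefore uniform in $Y\cap K$.

In (ii), the correct answers for $T/K_0$ and $T/K$ are different. So the runs on these two groups differ with probability at least $1/3$.
\end{proof}

\section{Chief factors and random lifts}

Fix $d\geq d(G)$ and a chief series of $G$. For a factor $A=A_1/A_2$ of the series, put $\pi(A)=P_{G/A_2,A}(d)$. If $N$ is a term of the series, Lemma \ref{gaz} shows that $P_{G,N}(d)$ is the product of the numbers $\pi(A)$ over the factors below $N$. There are at most $n$ factors. For abelian $A$, let $q(A)=|\End_G(A)|$.

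Parts (i) and (ii) of the next lemma are essentially known; see \cite{DL1,HT}.

\begin{lemma}\label{lifts}
Let $A$ be a factor of the series.
\begin{enumerate}[(i)]
\item If $A$ is Frattini then $\pi(A)=1$. If $A$ is abelian then $\pi(A)\geq1-1/q(A)$. The product of $\pi(A)$ over any set of mutually $G$-isomorphic abelian factors exceeds $1/4$.
\item If $A$ is non-abelian then $\pi(A)\geq 1/(2n)$.
\item If $A\cong S^k$ with $S$ non-abelian simple and $\nu(S)>B$, then $\pi(A)\geq 1-n^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion is clear. Let $A$ be abelian and complemented. A lift fails exactly when it generates a complement, and each complement contains exactly one lift. Hence
$$\pi(A)=1-|Z^1(G/A_1,A)|/|A|^d=1-q(A)^{-i}$$
for an integer $i$, and $i\geq1$ by Lemma \ref{gaz}. A complement gives a derivation $G/A_2\to A$ that is nonzero on $A$, so $|Z^1(G/A_2,A)|>|Z^1(G/A_1,A)|$. Consequently, $G$-isomorphic complemented factors have distinct exponents $i$. Finally, $\prod_{i\geq1}(1-2^{-i})>1/4$.

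(ii) We may assume $A_2=1$. Note that $d\geq2$. Put $L=G/C_G(A)$ and $\Gamma=C_{\aut A}(L/A)$, and let $\delta\leq n$ be the number of chief factors $G$-equivalent to $A$. The group $\Gamma$ acts semiregularly on the generating lifts to $L$ of a generating $d$-tuple of $L/A$. Let $\Theta$ be the number of orbits. By the theory of crowns, a lift generates $G$ exactly when its image generates $L$ and avoids $\delta-1$ of these orbits (\cite{DVL,DL1}; see also \cite{LT}). Therefore
\begin{equation}\label{crown}
\pi(A)=P_{L,A}(d)\Bigl(1-\frac{\delta-1}{\Theta}\Bigr)=P_{L,A}(d)-\frac{(\delta-1)|\Gamma|}{|A|^d}.
\end{equation}
Since $\pi(A)>0$, we have $\Theta\geq\delta$. By \cite{DL2}, $P_{L,A}(d)\geq1/2$. So $\pi(A)\geq1/(2\delta)$.

(iii) We have $|\Gamma|\leq|A|\log_2|A|$ (see \cite[Section 3]{LT}), so the last term of \eqref{crown} is at most $n^2/B$. A lift that fails to generate $L$ lies in a maximal subgroup $Y$ with $YA=L$. The conjugates of $Y$ account for a probability of at most $|L:Y|^{1-d}\leq1/\nu(S)<1/B$. So it suffices to show that there are $O(n^3)$ classes of such subgroups.

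An almost simple group $X$ has $O((\log|X|)^3)$ classes of maximal subgroups \cite[Theorem 1.3]{GLT}. This settles the case $k=1$. For $k>1$, write $A=S_1\times\dots\times S_k$. There are three types of subgroups $Y$ \cite{AS,Kov}.

If $Y\cap A=1$, then $S$ is a section of $L/A$ and hence of $\sym(k)$. This is impossible, as $k\leq n<\nu(S)$.

The classes of product type correspond to classes of maximal subgroups of the almost simple group $N_L(S_1)/C_L(S_1)$. So there are $O(n^3)$ of them.

In the remaining case $Y=N_L(Y\cap A)$, and $Y\cap A$ is a product of full diagonal subgroups. Its $A$-class is given by an $L$-invariant system of isomorphisms $S_i\to S_j$, taken modulo inner automorphisms. By the maximality of $Y$, this system is generated by the $L$-translates of any one member $S_1\to S_j$ with $j\neq1$. So there are at most $k|\out(S)|\leq n^2$ classes.
\end{proof}

We call a chief factor $A$ \emph{critical} if it is abelian and non-Frattini, and $q(A)\leq B$. Every other abelian factor has $\pi(A)\geq1-n^{-2}$.

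\section{Groups of Lie type in characteristic two}

For primes $p$ and $r$, let $E(p,r)$ be the largest divisor of $|\GL_{n+1}(p)|$ that is prime to $r$. Let $\cJ$ be the set of the following integers, where $Q=2^e$, $1\leq e,m\leq n$, and all signs are independent:
\begin{itemize}
\item $iE(2,r)$, for $1\leq i\leq n$ and primes $r\leq7$;
\item the orders of the maximal tori of the simply connected groups of Lie type of rank at most $8$ over $\F_Q$;
\item $Q^m\pm1$, \ $(Q\pm1)(Q^m\pm1)$ \ and \ $2^n(Q+1)(Q^m+1)(Q^{m-1}+1)$;
\item $2^n(Q^m\pm1)/(Q\pm1)$, when this is an integer.
\end{itemize}
This set can be computed in polynomial time.

Throughout this section $S\leq\GL_n(2)$ is a large simple group of order at most $2^n$, defined over $\F_Q$ with $Q=2^e$. Let $\Bbbk$ be an algebraic closure of $\F_2$. Write $S=\tilde S/Z(\tilde S)$ with $\tilde S=\bG^F$, where $\bG$ is a simply connected algebraic group with Weyl group $\mathcal W$. We use \cite{Ca} for standard facts.

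An element of a maximal torus $\bT$ is \emph{regular} if no root is trivial on it. Its centraliser in $\bG$ is then $\bT$. We use two simple observations.
\begin{enumerate}
\item[(T1)] If $\bT$ is $F$-stable and $A\subseteq\bT^F$ consists of regular elements, then a proportion at least $|A|/|N_{\tilde S}(\bT)|$ of $\tilde S$ is conjugate into $A$. Indeed, the fibres of the map $(a,y)\mapsto a^y$ have size at most $|N_{\tilde S}(\bT)|$.
\item[(T2)] Let $\sigma$ be a Steinberg endomorphism of a torus $\bT_0$ that multiplies lengths in the character lattice $\Lambda$ by $\tau>1$. The order of $0\neq\beta\in\Lambda$ on $\bT_0^\sigma$ is the least $i>0$ with $i\beta\in(\sigma-1)\Lambda$. So it is at least $(\tau-1)\ell/|\beta|$, where $\ell$ is the least length of a nonzero element of $\Lambda$.
\end{enumerate}

In large rank we only use tori that are given as products of at most three cyclic groups and satisfy $|N_{\tilde S}(\bT):\bT^F|=O(n)$. In each case, an element whose components generate these cyclic groups has distinct eigenvalues on the natural module, so it is regular. A random element of a cyclic group of order at most $2^n$ is a generator with probability at least $1/(n+1)$. By (T1), a random element of $\tilde S$ is thus frequently conjugate to such an element.

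\begin{lemma}\label{coprime}
Suppose that $S$ has rank at most $8$, or is symplectic or orthogonal. For every prime $r$ there is $j\in\cJ$, prime to $r$, such that a random $s\in S$ frequently satisfies $s^j=1$.
\end{lemma}

\begin{proof}
If $r\leq7$, take $j=E(2,r)$ and use Theorem \ref{known}(iii). So let $r>7$.

Suppose that the rank is at most $8$. The average over $w\in\mathcal W$ of the torus orders $|\det(wF-1)|$ is $|\det F|$, because $\mathcal W$ has no invariants in the positive exterior powers of its reflection representation. This average is a power of $2$, and $r$ does not divide $|\mathcal W|$. So some maximal torus has order $j$ prime to $r$. By (T2) at least half of its elements are regular, and (T1) applies.

Otherwise $S$ is $\Omega^\varepsilon_{2m}(Q)$, or $S$ is $\Sp_{2m}(Q)$ and we put $\varepsilon=1$. It has maximal tori
$$C_{Q^m-\varepsilon},\qquad C_{Q+1}\times C_{Q^{m-1}+\varepsilon},\qquad C_{Q-1}\times C_{Q^{m-1}-\varepsilon}.$$
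If $r$ divides the last two orders, then $Q^m\equiv-\varepsilon\pmod r$, so $r$ does not divide the first.
\end{proof}

The next result turns the fact that makes a module critical, its small field of endomorphisms, into a way of detecting it.

\begin{prop}\label{smallrank}
Suppose that $S$ has rank at most $8$. Let $S\leq X\leq\aut(S)$, and let $U$ be a faithful irreducible $\F_2X$-module with $|\End_X(U)|\leq B$. There is $j\in\cJ$ such that a random $x\in X$ frequently satisfies
$$x^j=1\qquad\text{and}\qquad(1+x+\dots+x^{j-1})U\neq0.$$
\end{prop}

\begin{proof}
Let $\phi$ be the standard Frobenius endomorphism of $\bG$ over $\F_2$. For Suzuki and Ree groups, let $\phi$ instead be the exceptional endomorphism whose square is this map. Then $F=\gamma\phi^e$, where $\gamma$ is a graph automorphism of order $c\leq3$ commuting with $\phi$. For Suzuki and Ree groups $\gamma=1$. Let $\bT$ be the standard maximal torus, and put $D=\bT^F$.

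On $\tilde S$, the map $\phi$ generates a cyclic group $\Phi$ of order $ce$. Its subgroup $\Delta=\langle\phi^e\rangle$ is induced by $\langle\gamma\rangle$. As the rank is bounded, $S\rtimes\Phi$ has bounded index in $\aut(S)$. Hence $X\cap S\Phi=S\Psi$ has bounded index in $X$, where $\Psi=\langle\psi\rangle$ and $\psi=\phi^a$ with $a\mid ce$. Put $r=|\Psi|\leq n$.

Let $U_0$ be an irreducible $\F_2[S\Psi]$-submodule of $U$, with endomorphism field of order $2^f$. This field embeds in
$$\mathrm{Hom}_{S\Psi}(U_0,U)\cong\mathrm{Hom}_X(\mathrm{Ind}^X_{S\Psi}U_0,U),$$
which has dimension at most $|X:S\Psi|$ over $\End_X(U)$. So $2^f=n^{O(1)}$.

Let $\hat U$ be an irreducible summand of $U_0\otimes\Bbbk$, and let $W$ be an irreducible $S$-submodule of $\hat U$. It is nontrivial. Let $\Sigma\leq\Phi$ be the stabiliser of its isomorphism class, and put $\Sigma_0=\Sigma\cap\Psi$. Since $\Sigma_0$ is cyclic, we can choose the subspace $W$ to be $\Sigma_0$-invariant.

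The module $\hat U$ is isomorphic to its Galois twist by $z\mapsto z^{2^f}$. On $S$-modules this twist is induced by $\phi^f$, or by $\phi^{2f}$ for Suzuki and Ree groups. Clifford's theorem therefore gives
\begin{equation}\label{galois}
\phi^{2f}\in\Psi\Sigma.
\end{equation}

\smallskip\noindent\emph{Claim. There is a $D$-eigenvector $v\in W$, with character $\theta$, such that $v,\psi v,\dots,\psi^{r-1}v$ are linearly independent and $|\theta(C_D(\psi))|\leq2^{2f}$.}\smallskip

By Steinberg's theorem \cite{St},
$$W\cong\bigotimes_{i=0}^{e-1}L(\lambda_i)^{\phi^i}$$
for unique restricted weights $\lambda_i$, which for Suzuki and Ree groups are supported on the short simple roots. Extend the sequence $(\lambda_i)$ to $i\in\mathbb Z$ by the rule $\lambda_{i+e}=\lambda_i\circ\gamma$. By uniqueness, $\phi^b\in\Sigma$ exactly when this sequence has period $b$.

A \emph{string} is a sequence $\mu=(\mu_i)$ obeying the same rule, where $\mu_i$ is a weight of $L(\lambda_i)$. The module $W$ is the direct sum of the nonzero subspaces $W_\mu=\bigotimes_{i=0}^{e-1}L(\lambda_i)_{\mu_i}$. Writing characters additively, $D$ acts on $W_\mu$ by
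$$\theta_\mu=\sum_{i\bmod e}\mu_i\circ\phi^i.$$
By Schur's lemma, an element of $\Sigma_0$ acts on $W$ as a scalar multiple of the natural shift of the tensor factors. So it permutes the $W_\mu$ by shifting strings.

Choose $i_0$ with $\lambda_{i_0}\neq0$, and choose a weight $\lambda'\neq\lambda_{i_0}$ of $L(\lambda_{i_0})$ as follows. If $1\neq\Delta\leq\Sigma_0$, take $\lambda'$ not fixed by $\gamma$. This is possible because the weights of $L(\lambda_{i_0})$ span the rational weight space. Otherwise take $\lambda'=w_0\lambda_{i_0}$, where $w_0$ is the longest element of $\mathcal W$.

Let $\{\phi^b:b\in R\}$ be a transversal of $\Sigma_1=\Sigma_0(\Sigma\cap\Delta)$ in $\Sigma$. The group $\Phi/\Delta$ acts regularly on the positions $\mathbb Z/e\mathbb Z$, so the positions $i_0+b$, for $b\in R$, lie in distinct $\Sigma_0$-orbits. Let $\mu$ be the string with $\mu_{i_0+b}=\lambda'$ for $b\in R$, and with $\mu_i=\lambda_i$ in all other positions modulo $e$.

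An element of $\Sigma_0\setminus\Delta$ moves the set of altered positions. A nontrivial element of $\Sigma_0\cap\Delta$ moves $\lambda'$. So $\mu$ has trivial stabiliser in $\Sigma_0$. Moreover, distinct cosets of $\Sigma_0$ in $\Psi$ send $W$ to non-isomorphic submodules. Hence any $0\neq v\in W_\mu$ has linearly independent images under $\Psi$.

Put $\chi=(\lambda'-\lambda_{i_0})\circ\phi^{i_0}$. The character of $v$ is
$$\theta=\theta_\lambda+\sum_{b\in R}\chi\circ\phi^b,$$
and $\theta_\lambda$ is $\Sigma$-invariant. On $C_D(\psi)$, the character $\chi$ is $\Sigma_1$-invariant. This is clear if $\Sigma_1=\Sigma_0$. Otherwise $\Delta\leq\Sigma$ and $\Delta\not\leq\Sigma_0$, so both $\lambda_{i_0}$ and $\lambda'=w_0\lambda_{i_0}$ are fixed by $\gamma$. It follows that the restriction of $\theta$ to $C_D(\psi)$ is invariant under $\Psi\Sigma$, and so under $\phi^{2f}$, by \eqref{galois}. As $\phi^{2f}$ acts on $\bT$ by raising to the power $2^{2f}$ or $2^f$, the claim is proved.

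\smallskip
Let $\mathrm N:D\to C_D(\psi)$ be the norm homomorphism $h\mapsto(h\psi)^r$. The kernel $D_0$ of $\theta\circ\mathrm N$ has index $I\leq2^{2f}=n^{O(1)}$. Let $x=h\psi$ with $h\in D_0$. Then $x^r$ has odd order and fixes $v$, while $x^iv$ is a nonzero multiple of $\psi^iv$. For $j=rE(2,2)$, the image of $x^j$ in $X$ is therefore trivial, and
$$\sum_{i<j}x^iv=\sum_{i<r}x^iv\neq0.$$
Since $|X:S|\leq n$, it remains to show that a random element of the coset $\tilde S\psi$ is frequently conjugate into $D_0\psi$.

Put $a_0=\gcd(a,e)$, so that $a\leq3a_0$. Let $\bT_0$ be the identity component of $\bT^\gamma$. Every root is nontrivial on $\bT_0$, because $\bT_0$ contains the image of the sum of the positive coroots. On $\bT_0^{F}=\bT_0^{\phi^e}$, the group $\Psi$ acts through the group generated by $\sigma=\phi^{a_0}$. By Lang's theorem the norm map $\bT_0^{\phi^e}\to\bT_0^\sigma$ is onto. So $\mathrm N(D)$ contains all $c'$-th powers in $\bT_0^\sigma$, where $c'=ra_0/e\leq3$. By (T2), there is an absolute constant $\epsilon>0$ such that
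$$|\beta(\mathrm N(D_0))|\geq\epsilon\,2^{a_0/2}/I\quad\text{for every root }\beta.$$

Suppose that the right-hand side is at least twice the number of roots. Then $\mathrm N(h)$ is regular for at least half of the $h\in D_0$. An element of $\tilde S$ that conjugates one such $h\psi$ to another conjugates their $r$-th powers, so it normalises $\bT$. Counting as in (T1), the conjugates of these elements form a proportion at least $1/(2I|\mathcal W|)$ of the coset.

Otherwise $2^a=n^{O(1)}$. Then $|C_{\tilde S}(\psi)|\leq|\bG^\psi|=2^{O(a)}=n^{O(1)}$, and the conjugates of $\psi$ itself suffice.
\end{proof}

In large rank we use subgroups of type $\SL_2$ instead. By a \emph{natural} module we mean a Galois twist of the $2m$-dimensional module for $\Sp_{2m}(Q)$ or $\Omega^\pm_{2m}(Q)$.

\begin{prop}\label{largerank}
Suppose that $S$ has rank greater than $8$. There is $j\in\cJ$, divisible by $2^n$, with the following property. For random $y,z\in S$, put $t=y^j$, $t'=t^z$ and $Y=\langle t,t'\rangle$. Then it frequently happens that
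\begin{enumerate}[(i)]
\item $Y'$ is isomorphic to $\SL_2(Q)$ or $\SL_2(Q^2)$, and
\item every nontrivial irreducible $\Bbbk S$-module $W$ of dimension at most $n$ is either natural or has a $Y$-composition factor $M$ with
$$\dim Z^1(Y,M)<\dim[M,t]+\dim[M,t'].$$
\end{enumerate}
\end{prop}

\begin{proof}
We first describe $t$ and a subgroup $Y_0$ containing it.

\emph{Case A: $\tilde S=\SL^\varepsilon_m(Q)$ is linear ($\varepsilon=1$) or unitary ($\varepsilon=-1$).} Use the cyclic torus of order $Q^{m-1}-\varepsilon^{m-1}$, and take
$$j=2^n(Q^{m-1}-\varepsilon^{m-1})/(Q-\varepsilon).$$
Frequently $t$ is, in a suitable basis, the image of $\diag(\xi^{m-1},\xi^{-1},\dots,\xi^{-1})$, where $\xi$ has order $Q-\varepsilon$. Let $Y_0$ be generated by $t$ and the group $\SL^\varepsilon_2(Q)\cong\SL_2(Q)$ on the first two coordinates. Then $Y_0=Z\times\SL_2(Q)$, with $Z$ cyclic of odd order. The second component of $t$ has eigenvalues $b^{\pm1}$, where $b^2=\xi^m$. The order of $b$ is at least $(Q-1)/m>\sqrt Q+1$.

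\emph{Case B: $S$ is $\Sp_{2m}(Q)$ or $\Omega^\pm_{2m}(Q)$.} Use the torus $C_{Q-1}\times C_{Q^{m-1}+1}$, or $C_{Q-1}\times C_{Q+1}\times C_{Q^{m-2}+1}$ for plus type, and take
$$j=2^n(Q+1)(Q^{m-1}+1)(Q^{m-2}+1).$$
This is prime to $Q-1$. Frequently $t$ has eigenvalues $\xi,\xi^{-1},1,\dots,1$, where $\xi$ has order $Q-1$. Then $t$ lies in a subgroup $Y_0=\Omega^-_4(Q)\cong\SL_2(Q^2)$ acting on a non-degenerate $4$-space. As an element of $\SL_2(Q^2)$, it has eigenvalues $b^{\pm1}$ with $b^2=\xi$. In this case put $Z=1$.

By Dickson's theorem, the maximal subgroups of $Y_0/Z$ containing the image of $t$ are at most two Borel subgroups, one dihedral group and, in Case B, $Q+1$ conjugates of $\SL_2(Q)$. Together they contain a proportion $O(1/Q)$ of its class. So at least half of the pairs in $t^{Y_0}\times t^{Y_0}$ generate $Y_0$. The order formulae give the following values, up to absolute constant factors:
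$$\begin{array}{c|ccc}
 & |t^S| & |S:N_S(Y_0)| & |t^{Y_0}|\\ \hline
\SL_m^\varepsilon & Q^{2m-2} & Q^{4m-8} & Q^2\\
\Sp_{2m} & Q^{4m-2} & Q^{8m-12} & Q^4\\
\Omega^\pm_{2m} & Q^{4m-4} & Q^{8m-16} & Q^4
\end{array}$$
In each row, $|S:N_S(Y_0)|\,|t^{Y_0}|^2$ is comparable to $|t^S|^2$. So, with probability bounded below, the pair $(t,t')$ is conjugate to a generating pair in $t^{Y_0}\times t^{Y_0}$. We may assume that $Y=Y_0$ and $t'\in t^Y$. This gives (i).

Suppose that no composition factor $M$ of $W$ satisfies the inequality in (ii). Each $M$ is the tensor product of a character of $Z$ with the twists by $z\mapsto z^{2^i}$, for $i$ in some set $I$, of the $2$-dimensional module. We have $H^1(Y,M)=0$ unless $|I|=1$ and $Z$ acts trivially, and in that case $H^1(Y,M)$ has dimension $1$ \cite{Al}. That case is excluded, since the inequality would read $3<4$. Hence $\dim Z^1(Y,M)\leq\dim M$, and so $\dim C_M(t)\geq\frac12\dim M$.

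The eigenvalues of $t$ on $M$ are $b_0\prod_{i\in I}b_i^{\pm1}$, where $b_i=b^{2^i}\neq1$ and $b_0$ comes from $Z$. All have odd order. Changing one sign changes the eigenvalue. So the sign patterns giving the eigenvalue $1$ form an independent set of density at least $1/2$ in a hypercube. For $I\neq\emptyset$ such a set is one of the two parity classes. If $|I|\geq3$, changing two signs now gives $b_i^2b_{i'}^2=b_i^2b_{i'}^{-2}=1$ for distinct $i,i'\in I$, which is impossible. So $|I|\leq2$, and if $I=\{i,i'\}$ has two elements then $b_i=b_{i'}^{\pm1}$. We now regard $W$ as an irreducible $\bG$-module.

\emph{Case A.} We have $b^Q=b^{\varepsilon}$. So $b_i=b_{i'}^{\pm1}$ would give $b^{2^u}=b^{\pm1}$ for some $0<u\leq e/2$, and the order of $b$ is too large for this. Thus $|I|\leq1$.

Let $t=t_1,t_2,\dots,t_m$ be the diagonal elements obtained by putting the entry $\xi^{m-1}$ in each position in turn. If $I=\emptyset$, then $t_1$ is trivial on $M$. If $|I|=1$, then $t_1$ fixes one weight vector of $M$, and its $Y$-conjugate $t_2$ fixes the other. So every weight of $W$ is trivial on $t_1$ or on $t_2$. Applying $\mathcal W$, we see that every weight is nontrivial on at most one $t_i$. Since $t_1\cdots t_m=1$, every weight is trivial on all of them. Then $t$ acts trivially on $W$, a contradiction.

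\emph{Case B.} Here $Z=1$, so $|I|\neq1$. If $I=\{i,i'\}$, then $i'\equiv i\pmod e$, because $b$ has order $2^e-1$. So every $M$ is trivial or a Galois twist of the $4$-dimensional orthogonal module.

Let $t_2\in Y$ be an element of order $Q+1$ commuting with $t$, with eigenvalues $1,1,\eta,\eta^{-1}$ on the $4$-space. Every weight of $W$ is trivial on $t$ or on $t_2$, and its value on $t$ is $1$ or $\xi^{\pm2^i}$ for some $i$. Write the highest weight of $W$ as
$$\lambda=\sum_i c_i\omega_i=\sum_i l_i\epsilon_i,\qquad 0\leq c_i\leq Q-1.$$
Here $c_i=l_i-l_{i+1}$ for $i<m$, while $c_m=l_m$ in the symplectic case and $c_m=l_{m-1}+l_m$ in the orthogonal case. The $l_i$ may be half-integers, which is harmless as our moduli are odd. Applying $\mathcal W$, we obtain
\begin{equation}\label{coords}
l_i\equiv0\pmod{Q-1}\quad\text{or}\quad l_{i'}\equiv0\pmod{Q+1}\qquad\text{whenever }i\neq i'.
\end{equation}

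Since $\dim W\leq n<Q/2$, Steinberg's theorem shows that each $c_i$ has at most $e-2$ nonzero binary digits. Some $c_i$ is nonzero, and it is divisible by neither $Q-1$ nor $Q+1$. So some coordinate of $\lambda$ is nonzero modulo $Q-1$, and some coordinate is nonzero modulo $Q+1$. By \eqref{coords} these are the same coordinate $l_a$, and all the others vanish modulo $Q^2-1$.

Suppose that $a>1$. Then $c_{a-1}+c_a$ is an integer combination of the other coordinates. It is less than $2Q$, so it is zero. This gives $l_a=l_{a-1}$, a contradiction. Thus $a=1$ and $\lambda=c_1\omega_1$. Finally, $\xi^{c_1}=\xi^{\pm2^i}$ for some $i<e$. As $Q-1-2^i$ has $e-1$ nonzero digits, $c_1=2^i$. So $W$ is natural.
\end{proof}

\section{Abelian normal subgroups}

Let $N$ be a nontrivial normal subgroup of $G$. To \emph{split} $N$ is to find a normal subgroup $M$ of $G$ with $1<M<N$. We call $N$ \emph{good} if $P_{G,N}(d)\geq1/(2n)$ for all $d\geq d(G)$.

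\begin{prop}\label{abelian}
There is a polynomial-time procedure which splits $N$ whenever $N$ is abelian and not good.
\end{prop}

\begin{proof}
Compute $N^p$ for all primes $p\leq B$. If $1<N^p<N$ for some $p$, we have split $N$. If $N^p=N$ for all these $p$, then no chief factor below $N$ is critical. In that case $P_{G,N}(d)\geq(1-n^{-2})^n\geq1/2$, so $N$ is good.

There remains the case that $N$ is an elementary abelian $p$-group with $p\leq B$. Membership tests give a basis $e_1,\dots,e_l$. The last coordinate of $x\in N$ is the integer $i<p$ with $xe_l^{-i}\in\langle e_1,\dots,e_{l-1}\rangle$, and the other coordinates are found in the same way. So we can compute matrices for the action of $G$ on $N$. In time polynomial in $n$ and $p$, R\'onyai's algorithm \cite{Ro} finds a proper nonzero submodule if there is one. If there is none, then $N$ is good by Lemma \ref{lifts}(i).
\end{proof}

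\section{Perfect normal subgroups}

Let $N$ be a perfect normal subgroup of $G$. Let $T\neq1$ be a perfect subnormal subgroup of $N$ whose normal closure $\langle T\rangle^G$ is $N$. We call $1\neq x\in N$ \emph{useful} if $\langle x\rangle^G\neq N$, or if $x\in T$ and $\langle x\rangle^T\neq T$. This can be checked with membership tests.

Choose independent random elements $g\in G$ and $y,z\in T$. Form a list $\mathcal L$ consisting of:
\begin{enumerate}
\item[(L1)] the powers $y^{E(p,r)}$, for all primes $p,r\leq B$;
\item[(L2)] the commutators $[g^j,y]$, for $j\in\cJ$;
\item[(L3)] the transcripts of the algorithms of Theorem \ref{known} run on $T$, for all small simple groups of order at most $2^n$ and all odd primes $p\leq B$;
\item[(L4)] the transcripts of the algorithms for $\SL_2(2^e)$, $e\leq n$, run on the derived subgroup of $\langle y^j,(y^j)^z\rangle$, for $j\in\cJ$.
\end{enumerate}
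This takes polynomial time.

\begin{prop}\label{useful}
If $N$ is not good, then $\mathcal L$ frequently contains a useful element.
\end{prop}

\begin{proof}
Each step below shows that either its conclusion holds, or $\mathcal L$ contains a useful element with probability at least $n^{-c}$ for some absolute constant $c$. We assume that the second alternative never occurs, and we prove that $N$ is good.

\smallskip\noindent\emph{Step 1. We may assume that every simple quotient of $T$ is large.}

Suppose that $T/K$ is a small simple group. By Lemma \ref{simulate}(i) and (L3), $K=1$. So $T$ is a non-abelian simple subnormal subgroup of $G$, and $N$ is a minimal normal subgroup. Then $N$ is good by Lemma \ref{lifts}(ii).

It follows that $T$ has no proper subgroup of index at most $B$. The same holds for $N$, which is generated by conjugates of $T$. Let $A\cong S^k$ be a non-abelian chief factor of $G$ below $N$. Then $N$ normalises each of its $k\leq n$ simple factors. Since $N$ is perfect and $\out(S)$ is solvable, $N$ induces the group of inner automorphisms on each of them. So $S$ is a quotient of $N$, and $\nu(S)>B$. By Lemma \ref{lifts}(iii), $\pi(A)\geq1-n^{-2}$.

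Thus $\pi(A)\geq1-n^{-2}$ for every non-critical factor below $N$. We will show that the critical factors below $N$ are all $G$-isomorphic. Lemma \ref{lifts}(i) then gives
$$P_{G,N}(d)\geq\tfrac14(1-n^{-2})^n\geq\tfrac18,$$
which completes the proof.

Let $V$ be a critical factor below $N$. It is an $\F_pG$-module of dimension at most $n$, with $p\leq B$. Put $\bar G=G/C_G(V)$. Factoring out the core of a complement, we obtain an epimorphism
$$G\longrightarrow L=V\rtimes\bar G$$
under which the image of $N$ contains $V$. We use hats for images in $L$ and bars for images in $\bar G$. As $\hat N$ is perfect, $\bar N\neq1$, and so $\bar T\neq1$. Note also that an element $x\in N$ with $1\neq\hat x\in V$ is useful.

\smallskip\noindent\emph{Step 2. The group $S=\bar T$ is a large simple group in characteristic $p$.}

By Clifford's theorem, $\bar T$ is completely reducible. Let $J$ be its image in an absolutely irreducible constituent, and put $Z=Z(J)$. An abelian normal subgroup of $J$ has at most $n$ weights. These are all fixed by $J$, so the subgroup consists of scalars.

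Suppose that $R/Z$ is an abelian normal subgroup of $J/Z$. Then $Z(R)=Z$. So representatives of the cosets of $Z$ in $R$ are eigenvectors, with distinct characters, for the conjugation action of $R$ on matrices. This gives $|R/Z|\leq n^2$, so $J$ centralises $R/Z$. As $J$ is perfect, $J/Z$ has trivial centre, and $R=Z$.

Hence the socle of $J/Z$ is a product of non-abelian simple groups. As in Step 1, $J$ induces only inner automorphisms on it, so it is all of $J/Z$. It follows that $\bar T/Z(\bar T)$ is a direct product of simple groups. These are large, and they have projective representations of degree at most $n$ in characteristic $p$. So their characteristic is $p$.

We next observe:
\begin{enumerate}
\item[$(*)$] $T$ has at most one maximal normal subgroup whose quotient is of Lie type in characteristic $p$ and is a section of $\GL_n(p)$.
\end{enumerate}
Otherwise $T$ maps onto a product $S_1\times S_2$ of two such groups. Choose $r\in\{2,3,5\}\setminus\{p\}$ dividing $|S_2|$. By Theorem \ref{known}(iii), the image of $y$ frequently has order prime to $r$ in $S_1$ and order divisible by $r$ in $S_2$. Then $y^{E(p,r)}$ is trivial in $S_1$ but not in $S_2$, so it is useful.

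Thus $\bar T$ is quasisimple. Suppose that a prime $r$ divides $|Z(\bar T)|$. The known Schur multipliers give $r\leq n$. Frequently $\bar y$ has order prime to $r$ modulo $Z(\bar T)$. At least half of the elements in such a coset of $Z(\bar T)$ have order divisible by $r$. For these, $y^{E(p,r)}$ has nontrivial central image in $\bar T$, so it is useful. Therefore $Z(\bar T)=1$.

\smallskip
Put $K=C_T(V)$ and $U=[V,S]$, so that $T/K\cong S$. Since $V$ is a semisimple $S$-module, $V=U\oplus C_V(S)$ and $[U,S]=U\neq0$. Since $\hat T$ is subnormal in $L$, it follows that $U\leq\hat T$.

\smallskip\noindent\emph{Step 3. We have $p=2$.}

Both $\hat T$ and $S$ embed in $\GL_{n+1}(p)$, and $O_p(\hat T)=\hat T\cap V\neq1$. If $p$ were odd, Lemma \ref{simulate}(ii) would give a useful element in (L3).

\smallskip\noindent\emph{Step 4. If $S$ has rank greater than $8$, then it is symplectic or orthogonal, and every $S$-composition factor of $U\otimes\Bbbk$ is natural.}

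Suppose not. Take $j$ from Proposition \ref{largerank}, and put $t=y^j$, $t'=t^z$ and $Y=\langle t,t'\rangle$. Frequently $\bar Y$ satisfies the conclusions of that proposition. In particular, some $\bar Y$-composition factor $M$ of $U\otimes\Bbbk$ satisfies the inequality in (ii).

Multiplying $\hat z$ by $u\in U$ preserves its distribution and replaces $\hat t'$ by $(\hat t')^u$. Each relator of $\bar Y$ in the generators $\bar t,\bar t'$ takes a value in $V$ on the pair $(\hat t,(\hat t')^u)$. This value is an affine function of $u$, whose linear part is given by an element of $\F_2\bar Y$.

Suppose that all these linear parts vanish on $U$. Then they vanish on $M$. This means that for each $u\in M$ there is a derivation $\bar Y\to M$ with values $0$ on $\bar t$ and $[u,\bar t']$ on $\bar t'$. Adding inner derivations, we obtain every pair of values in $[M,\bar t]\times[M,\bar t']$. This contradicts the choice of $M$.

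So some relator is nonzero for at least half of the $u\in U$. Hence frequently $\hat Y\cap V\neq1$. As $2^n$ divides $j$, the elements $t$ and $t'$ have odd order. So $\hat Y/\hat Y'$ has odd order, and $\hat Y\cap V\leq\hat Y'$. Therefore $Y'\cap K\neq1$, while $Y'K/K$ is $\SL_2(Q)$ or $\SL_2(Q^2)$. Lemma \ref{simulate}(i) now gives a useful element in (L4).

\smallskip
Put $H=N_{\bar G}(S)$ and $C=C_{\bar G}(S)$. The component $S$ of $\bar G$ has at most $n$ conjugates, so $|\bar G:H|\leq n$ and $|\bar G:S\times C|\leq n^2$.

\smallskip\noindent\emph{Step 5. The group $C$ centralises $U$.}

Suppose not. Then frequently $\bar g=sc$, with $s\in S$ and with $c\in C$ acting nontrivially on $U$. Given $c$, choose a prime $r$ dividing the order of its action on $U$. By Step 4, Lemma \ref{coprime} applies. So there is $j\in\cJ$ prime to $r$ such that frequently $s^j=1$.

Then $\bar g^j=c^j$ centralises $S$ but not $U$. Hence $[\hat g^j,\hat y]\in V$. At most half of the elements in each coset of $U$ in $\hat T$ commute with $\hat g^j$. So (L2) frequently contains a useful element.

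\smallskip
The other conjugates of $S$ lie in $C$, so they centralise $U$. It follows that $V$ is the direct sum of the conjugates of $U$, that is, $V\cong\mathrm{Ind}_H^{\bar G}U$. Hence $U$ is a faithful irreducible module for the almost simple group $X=H/C$. Moreover $\End_X(U)$ embeds in $\End_G(V)$, so $|\End_X(U)|\leq B$.

\smallskip\noindent\emph{Step 6. The rank of $S$ is greater than $8$.}

Suppose not, and take $j$ from Proposition \ref{smallrank}. Frequently $\bar g$ lies in $H$, and its image $x\in X$ has the properties stated there. Then $\bar g^j\in C$, so $[\hat g^j,\hat y]\in V$.

Multiplying $\hat g$ by $u\in U$ preserves its distribution. It multiplies $\hat g^j$ by $\rho(u)$, where $\rho=1+x+\dots+x^{j-1}$ is nonzero on $U$. As $C_U(S)=0$, with probability at least $1/2$ the element $\bar y$ does not centralise $\rho(U)$. In that case the commutator is nontrivial for at least half of the $u\in U$. So (L2) frequently contains a useful element.

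\smallskip\noindent\emph{Step 7. Any two critical factors $V$ and $V^*$ below $N$ are $G$-isomorphic.}

The previous steps apply to both factors, and $(*)$ gives $C_T(V)=C_T(V^*)$. So the image of $T$ in $G/(C_G(V)\cap C_G(V^*))$ is a simple subnormal subgroup $S$. Its normal closure is a minimal normal subgroup, which acts faithfully on both $V$ and $V^*$. Hence the preimages of $H$ and $C$ in $G$ are the same for both factors. Therefore $V$ and $V^*$ are induced from irreducible modules $U$ and $U^*$ for the same group $X$. By Steps 4 and 6, all $S$-composition factors of $U\otimes\Bbbk$ and $U^*\otimes\Bbbk$ are natural.

The stabiliser in $X/S$ of a natural module has order at most $2$. As we are in characteristic $2$, Clifford theory shows that exactly one irreducible $\Bbbk X$-module lies over each natural module. The natural modules are Galois conjugate, and so these $\Bbbk X$-modules are Galois conjugate too. Thus $U\cong U^*$, and $V\cong V^*$.
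\end{proof}

\begin{prop}\label{split}
There is a randomised polynomial-time procedure which, given $1\neq N\trianglelefteq G$, either splits $N$ or returns nothing. If $N$ is not good, it splits $N$ with probability at least $1-2^{-2n}$.
\end{prop}

\begin{proof}
If $N'=1$, use Proposition \ref{abelian}. If $1<N'<N$, return $N'$. Otherwise put $T=N$ and repeat the following.

If $\langle T\rangle^G\neq N$, return $\langle T\rangle^G$. Otherwise, if $T$ is not perfect, replace $T$ by $T'$. Note that $T'\neq1$, since a group generated by abelian subnormal subgroups is nilpotent. If $T$ is perfect, form polynomially many independent lists $\mathcal L$ and look for a useful element $x$. If there is none, stop and return nothing. If $\langle x\rangle^G\neq N$, return $\langle x\rangle^G$. Otherwise replace $T$ by $\langle x\rangle^T$.

The subgroup $T$ remains nontrivial and subnormal, and it decreases strictly, so there are at most $n$ rounds. Suppose that $N$ is not good. By Proposition \ref{useful}, polynomially many lists make the probability of stopping in any one round less than $2^{-3n}$.
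\end{proof}

\section{Finding a minimum generating set in polynomial time}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G\neq1$. We first construct a normal series
$$G=N_0>N_1>\dots>N_s=1.$$
Given $N_i\neq1$, start with $M=1$ and apply Proposition \ref{split} to the subgroup $N_i/M$ of $G/M$. Whenever it returns a subgroup $M^*/M$, replace $M$ by $M^*$ and apply it again. When it returns nothing, put $N_{i+1}=M$.

There are at most $n^2$ calls in all. So, except with probability at most $n^22^{-2n}$, every $N_i/N_{i+1}$ is a good subgroup of $G/N_{i+1}$. The series need not be a chief series.

Now, for $d=1,2,\dots,n$ in turn, start with the $d$-tuple $(1,\dots,1)$, which generates $G$ modulo $N_0$. Given a tuple that generates $G$ modulo $N_i$, multiply its entries by independent random elements of $N_i$. Test whether the result generates $G$ modulo $N_{i+1}$. Make up to $4n^2$ attempts, and abandon this value of $d$ if they all fail. Return the first tuple that reaches $N_s=1$. If there is none, return the input generators.

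The output always generates $G$, so no value $d<d(G)$ can succeed. If all the factors are good and $d=d(G)$, then each stage fails with probability at most $(1-1/(2n))^{4n^2}<2^{-2n}$. The total probability of error is at most $(n^2+n)2^{-2n}\leq2^{-n}$.
\end{proof}

\section{Matrix groups and quantum algorithms}\label{matrix}

Babai, Beals and Seress \cite{BBS} proved that membership in matrix groups over finite fields of odd characteristic can be tested in randomised polynomial time, given oracles for integer factorisation and for discrete logarithms in finite fields. Both oracles can be implemented in quantum polynomial time \cite{Sh}. After repeating each test to make its error negligible, Theorem \ref{main} gives the following.

\begin{cor}
Let $q$ be odd, and let $G\leq\GL_m(q)$ be given by generators. A minimum generating set of $G$ can be found in randomised polynomial time, with oracles for factorisation and discrete logarithms. In particular, it can be found in quantum polynomial time.
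\end{cor}

The restriction on $q$ comes only from the membership algorithm that we quote. By Theorem \ref{main}, any polynomial-time membership algorithm for even $q$ removes it.

Finally, let $\nu^*(G)$ be the maximum of $\nu(S)$ over the non-abelian composition factors $S$ of $G$, with $\nu^*(G)=1$ if $G$ is solvable. This parameter does not increase on passing to subgroups. For black-box groups with unique encoding, Ivanyos, Magniez and Santha \cite{IMS} compute orders, and hence test membership, in quantum time polynomial in the input size and $\nu^*(G)$.

\begin{cor}
A minimum generating set of a black-box group $G$ with unique encoding can be found in quantum time polynomial in the input size and $\nu^*(G)$.
\end{cor}

The corresponding result in \cite{DKST} requires $\nu^*(G)$ to be bounded.

\end{document}
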